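\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}

\title{A short proof of the failure of the Hopf--Oleinik lemma in convex non-Dini domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apushkinskaya and Nazarov proved that the Hopf--Oleinik lemma fails at any boundary point of a convex domain where the $C^{1,\,\text{Dini}}$ condition is violated. We give a short proof of their theorem in full generality, unbounded drift included. It uses two explicit barriers and one application of the Aleksandrov maximum principle at each scale.
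\end{abstract}

\section{Introduction}

The rate at which a solution of an elliptic equation vanishes at a boundary point reflects the shape of the domain near that point. The basic result of this kind is the Hopf--Oleinik lemma:
\smallskip

\noindent
\textit{If a positive solution of a uniformly elliptic nondivergence equation vanishes at a boundary point where the domain is regular enough, then it grows at least linearly along the inner normal.}
\smallskip

Under the interior ball condition, this is due to S.~Zaremba \cite{Z10} for the Laplacian, and to E.~Hopf \cite{H52} and O.A.~Oleinik \cite{O52} for general operators. The ball was later replaced by $C^{1,\,\text{Dini}}$ conditions \cite{W67}, \cite{Him70}, \cite{Lie85}, \cite{S08}, and unbounded drifts were admitted in \cite{S10}, \cite{Naz12}. The history is told in the survey \cite{AN22}.

The early counterexamples concern domains contained in a non-Dini paraboloid. D.E.~Apushkinskaya and A.I.~Nazarov \cite{AN16} discovered that in a convex domain one bad direction is enough. They allow the drift to lie in $L_n$, or in a more general function space, and impose a Dini condition on its normal component only. Their proof combines a barrier in a tilted cylinder, a chain of balls, a boundary gradient estimate derived from the growth lemma, and auxiliary Dirichlet problems for approximating operators. For corner points it refers to an earlier paper.

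Subsequently M.V.~Safonov \cite{S18} treated more general, nonconvex, geometries for drifts in $L_q$, $q>n$. Y.~Lian and K.~Zhang \cite{LZ} gave a short argument for equations without drift. It relies on auxiliary Dirichlet problems for the Pucci operators and on Hopf-type lower bounds for their solutions. Neither result covers the drifts admitted in \cite{AN16}.

In this paper we give an elementary proof of the Main Theorem of \cite{AN16}. For $L_n$ drifts, the statement we prove reads as follows:
\smallskip

\noindent
\textit{Near the origin, let $\Omega$ be the region above the graph of a convex function $F\geqslant0$ with $F(0)=0$. Let $u\in W^2_{n,loc}(\Omega)\cap C(\overline\Omega)$ vanish on this graph and satisfy}
$$
-a^{ij}(x)D_iD_ju+b^i(x)D_iu=0\quad\textit{in}\ \ \Omega,
$$
\textit{where the operator is uniformly elliptic and $b^i\in L_n(\Omega)$. If $\|b^n\|_{L_n(\Omega\cap\{|x|<r\})}$ satisfies the Dini condition at zero and $\sup_{|x'|\leqslant r}F(x')/|x'|$ does not, then $u(x)=o(|x|)$ as $x\to0$.}
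\smallskip

The only fact about elliptic equations that we use is the Aleksandrov maximum principle. No boundary value problem is solved. There is no Harnack inequality, growth lemma, chain of balls or preliminary Lipschitz estimate, and corners need no separate treatment.

Several ingredients are borrowed. The setting, the supporting hyperplane at an extremal point, and the gain of a factor $1-c\,\delta(r)$ per scale come from \cite{AN16}. The iteration of bounds of the form $u\leqslant mx_n+\text{const}$ is the method of D.~Li and L.~Wang \cite{LW06}. We absorb the drift into the constant term as Y.~Huang \cite{Hu19} does for a flat boundary. The quadratic barrier of Lemma~\ref{lem-phi} is standard.

The simplification has two sources. The first is the logarithmic barrier of Lemma~\ref{lem-psi}, modelled on the classical harmonic function $\operatorname{Im}(z\ln z)$. It turns a bend of the boundary directly into a decrease of the slope $m$. The second is the quantity \eqref{def-M}, which merges the slope and the constant term into one number, so that the iteration is a plain product.

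\subsection{Notation and Conventions}

We write $x=(x',x_n)\in\mathbb{R}^n$, $n\geqslant2$, and $v_+=\max\{v,0\}$. Repeated indices are summed from $1$ to $n$, and $D=(D_1,\dots,D_n)$ is the gradient. We put
$$
\cP_r=\{x:\ |x'|<r,\ 0<x_n<r\},\qquad
\Gamma=\{y\in\overline{\cP}_1:\ |y'|=1\ \text{or}\ y_n=1\}.
$$
Thus $\Gamma$ consists of the side and the top of the unit cylinder.

The operator $\cL$ has measurable coefficients, with $a^{ij}=a^{ji}$ and $0<\nu\leqslant1$:
\begin{equation}\label{operator}
\cL u=-a^{ij}(x)D_iD_ju+b^i(x)D_iu,\qquad
\nu\mathcal{I}_n\leqslant(a^{ij})\leqslant\nu^{-1}\mathcal{I}_n .
\end{equation}
The drift is $\bb=(b^1,\dots,b^n)$.

A nondecreasing function $\zeta\geqslant0$ satisfies the \textit{Dini condition} at zero if $\int_0\zeta(r)\,\frac{dr}{r}<\infty$.

\begin{remark}\label{rem-dini}
In \cite{AN16} the Dini condition means that $\zeta$ has an increasing majorant $\sigma$ with $\sigma(t)/t$ decreasing and summable. The two definitions agree. Indeed, if the integral converges, continue $\zeta$ by a constant for large arguments and take
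$$
\sigma(t)=\sqrt t+2\int_0^\infty\frac{\zeta(ts)}{(1+s)^2}\,ds
=\sqrt t+2t\int_0^\infty\frac{\zeta(s)}{(t+s)^2}\,ds .
$$
\end{remark}

\section{Preliminaries}

\subsection{Properties of $\Omega$}

Let $\Omega$ be a bounded domain that is locally convex at $0\in\partial\Omega$. That is, in the cylinder $\{|x'|<\cR_0,\ |x_n|<\cR_0\}$ it is given by the inequality $x_n>F(x')$, where $F\geqslant0$ is convex and $F(0)=0$. For $0<r<\cR_0$ we set
$$
\Omega_r=\Omega\cap\cP_r,\qquad
\delta(r)=\sup_{0<|x'|\leqslant r}\frac{F(x')}{|x'|},\qquad
\delta_*(r)=\min\{\delta(r),1\}.
$$
The function $\delta$ is nondecreasing. We do not assume that it tends to zero.

\begin{lemma}\label{lem-wedge}
For every $s\in(0,\cR_0)$ there is a unit vector $e\in\mathbb{R}^{n-1}$ such that
$$
F(x')\geqslant\delta(s)\,(e\cdot x'-s)_+\qquad\text{for}\ \ |x'|<\cR_0 .
$$
\end{lemma}

\begin{proof}
By convexity, $F(x')/|x'|$ is nondecreasing along rays from the origin. Hence $F(z')=s\delta(s)$ at some point with $|z'|=s$. Let $p=|p|e$, $|e|=1$, be a subgradient of $F$ at $z'$, so that
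$$
F(x')\geqslant F(z')+p\cdot(x'-z')\geqslant|p|\,(e\cdot x'-s).
$$
The first inequality at $x'=0$ gives $|p|\geqslant\delta(s)$. Since $F\geqslant0$, the lemma follows.
\end{proof}

\subsection{Properties of $\cX(\Omega)$}

Let $\cX(\Omega)$ be a normed space of measurable functions. For $G\subset\Omega$, let $\|f\|_{\cX,G}$ be the norm of the function equal to $f$ in $G$ and to zero elsewhere. The class $\mathcal{W}^2_{\cX,loc}(G)$ consists of the functions whose second derivatives lie in $\cX_{loc}(G)$. We assume that $|\bb|\in\cX(\Omega)$ and that the following hold.
\begin{itemize}
\item[(i)] If $f\in\cX(\Omega)$, $g$ is measurable and $|g|\leqslant|f|$, then $g\in\cX(\Omega)$ and $\|g\|_{\cX,\Omega}\leqslant\|f\|_{\cX,\Omega}$.
\item[(ii)] If $f_k\in\cX(\Omega)$ and $f_k\searrow0$ a.e., then $\|f_k\|_{\cX,\Omega}\to0$.
\item[(iii)] Bounded measurable functions belong to $\cX_{loc}(\Omega)$.
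\item[(iv)] (Aleksandrov-type maximum principle.) There is $N_0=N_0(n,\nu,\|\bb\|_{\cX,\Omega})$ such that, for every subdomain $G\subset\Omega$ and every $v\in\mathcal{W}^2_{\cX,loc}(G)\cap C(\overline G)$ with $v\leqslant0$ on $\partial G$,
\begin{equation}\label{max-principle}
v\leqslant N_0\cdot\operatorname{diam}(G)\cdot\|(\cL v)_+\|_{\cX,G}\qquad\text{in}\ \ G .
\end{equation}
\end{itemize}

\begin{remark}
Conditions (i), (ii) and (iv) are standing hypotheses of \cite{AN16}, where the maximum principle is likewise applied in subdomains. Our (iii) is weaker than the requirement made there that $\cX_{loc}$ contain an exponential Orlicz space. We need it only to put smooth functions in $\mathcal{W}^2_{\cX,loc}$. The model case is $\cX=L_n$, for which (iv) is the Aleksandrov--Bakelman theorem \cite[Theorem~9.1]{GT}.
\end{remark}

We put
$$
\beta(r)=\|b^n\|_{\cX,\Omega_r}.
$$
By (i), $\beta$ is nondecreasing. By (ii), applied to the restrictions of $|\bb|$ to $\Omega_r$,
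\begin{equation}\label{b-small}
\|\bb\|_{\cX,\Omega_r}\to0\qquad\text{as}\ \ r\to0 .
\end{equation}

\section{Barriers near the boundary}

In this section $a=(a^{ij})$ is an arbitrary symmetric matrix satisfying the bounds in \eqref{operator}. We fix the constants
\begin{equation}\label{constants}
A=\frac{2n}{\nu^{2}}\geqslant4,\qquad
\kappa=\frac{\nu^2}{3},\qquad
\theta=\frac13\exp\Big(-\frac{25A}{\kappa}\Big)<\frac14 .
\end{equation}

\begin{lemma}\label{lem-phi}
The function $\varphi(y)=|y'|^2+Ay_n-\frac A2y_n^2$ satisfies
$$
a^{ij}D_iD_j\varphi\leqslant0,\qquad
\varphi\geqslant0\ \ \text{in}\ \overline{\cP}_1,\qquad
\varphi\geqslant1\ \ \text{on}\ \Gamma,\qquad
\varphi\leqslant Ay_n+\theta^2\ \ \text{in}\ \cP_\theta .
$$
\end{lemma}

\begin{proof}
We have $a^{ij}D_iD_j\varphi\leqslant2(n-1)\nu^{-1}-A\nu<0$. The other inequalities can be read off the formula.
\end{proof}

\begin{lemma}\label{lem-psi}
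For every unit vector $e\in\mathbb{R}^{n-1}$ there is $\psi\in C^\infty(\overline{\cP}_1)$, with $|D\psi|$ bounded in terms of $n$ and $\nu$, such that
\begin{itemize}
\item[(a)] $a^{ij}D_iD_j\psi\geqslant0$ in $\cP_1$;
\item[(b)] $\psi\leqslant0$ on $\Gamma$;
\item[(c)] $\psi\leqslant2(e\cdot y'-\theta)_++(25A+2)y_n$ in $\overline{\cP}_1$;
\item[(d)] $\psi\geqslant21Ay_n-4\theta$ in $\cP_\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement is invariant under orthogonal changes of $y'$, so let $e\cdot y'=y_1$. Define
$$
\varrho=\sqrt{y_1^2+(y_n+\theta)^2},\qquad
g=y_1+\varrho-3\theta-\kappa y_n\ln\varrho,\qquad
\psi=g-4\varphi .
$$
In $\overline{\cP}_1$ we have $\varrho\geqslant y_n+\theta$. So $\psi$ is smooth there, with bounds depending only on $n$ and $\nu$.

Let $\omega=D\varrho$, and let $\tau$ be a unit vector orthogonal to $\omega$ in the $(y_1,y_n)$-plane. Then $|\omega|=1$ and $D^2\varrho=\varrho^{-1}\tau\otimes\tau$. Therefore $a^{ij}D_iD_j\varrho\geqslant\nu/\varrho$, whereas
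$$
a^{ij}D_iD_j(y_n\ln\varrho)
=\frac{2a^{nj}\omega_j}{\varrho}+\frac{y_n}{\varrho^2}\,\big(a\tau\cdot\tau-a\omega\cdot\omega\big)
\leqslant\frac{3}{\nu\varrho}.
$$
By the choice of $\kappa$ we get $a^{ij}D_iD_jg\geqslant0$, and (a) follows from Lemma~\ref{lem-phi}.

Since $\varrho\leqslant|y_1|+y_n+\theta$, we have
\begin{equation}\label{g-upper}
g\leqslant2(y_1-\theta)_++y_n+\kappa y_n\ln(1/\varrho)\qquad\text{in}\ \ \overline{\cP}_1 .
\end{equation}
As $\varrho\geqslant y_n$, the last term is at most $y_n\ln(1/y_n)\leqslant1$. Thus $g\leqslant4$, which gives (b). As $\varrho\geqslant\theta$, the same term is also at most $(25A+\kappa\ln3)y_n\leqslant(25A+1)y_n$. Together with $\psi\leqslant g$, this gives (c).

Finally, in $\cP_\theta$ we have $\varrho\leqslant3\theta$ and $y_1+\varrho\geqslant0$, so $g\geqslant25Ay_n-3\theta$. Subtracting $4\varphi\leqslant4Ay_n+\theta$, we obtain (d).
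\end{proof}

\section{Main results}

In this section $\Omega$, $\cX$ and $\cL$ are as above, and
\begin{equation}\label{assumptions-u}
u\in\mathcal{W}^2_{\cX,loc}(\Omega)\cap C(\overline\Omega),\qquad
\cL u=0\ \ \text{in}\ \Omega,\qquad
u=0\ \ \text{on}\ \partial\Omega\cap\overline{\cP}_{\cR_0}.
\end{equation}
We measure the size of $u_+$ at scale $r$ by
\begin{equation}\label{def-M}
M(r)=\inf\big\{m+4A\ep:\ \ m,\ep\geqslant0,\ \ u\leqslant mx_n+\ep r\ \ \text{in}\ \Omega_r\big\}.
\end{equation}
Since $x_n<r$ in $\Omega_r$, and since $m=0$ is allowed,
\begin{equation}\label{M-equiv}
r^{-1}\sup_{\Omega_r}u_+\leqslant M(r)\leqslant4A\,r^{-1}\sup_{\Omega_r}u_+ .
\end{equation}

\begin{thm}\label{thm-decay}
There is $R_0\in(0,\cR_0)$, independent of $u$, such that for $0<r\leqslant R_0$
\begin{equation}\label{decay}
M(\theta r)\leqslant\Big(1-\frac{\delta_*(\theta r)}{26}+C_1\beta(r)\Big)M(r),
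\qquad C_1=\frac{12AN_0}{\theta}.
\end{equation}
\end{thm}

\begin{proof}
Let $N_1=N_1(n,\nu)$ bound $|D\varphi|$ and $|D\psi|$ in $\cP_1$. Using \eqref{b-small}, choose $R_0$ so that
\begin{equation}\label{choice-R0}
3N_0N_1\|\bb\|_{\cX,\Omega_{R_0}}\leqslant\theta/4 .
\end{equation}
Fix $r\leqslant R_0$ and $m,\ep\geqslant0$ such that $u\leqslant mx_n+\ep r$ in $\Omega_r$. Take $e$ from Lemma~\ref{lem-wedge} with $s=\theta r$, and the corresponding $\psi$ from Lemma~\ref{lem-psi}. We compare $u$ with
$$
w(x)=mx_n+\ep r\,\varphi(y)-mt\,r\,\psi(y),\qquad\text{where}\quad
y=\frac xr,\quad t=\frac{\delta_*(\theta r)}{26A}.
$$

\paragraph{$\boxed{1.}$}
We check that $u\leqslant w$ on $\partial\Omega_r$. If $y\in\Gamma$, then $\varphi(y)\geqslant1$ and $\psi(y)\leqslant0$, so $w\geqslant mx_n+\ep r\geqslant u$.

On the rest of $\partial\Omega_r$ we have $x_n=F(x')$ and $u=0$. There Lemma~\ref{lem-wedge} gives $\delta_*(\theta r)(e\cdot y'-\theta)_+\leqslant y_n$. By Lemma~\ref{lem-psi}(c) and $\delta_*\leqslant1$,
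$$
\delta_*(\theta r)\,\psi(y)\leqslant(25A+4)y_n\leqslant26Ay_n .
$$
This means $tr\psi(y)\leqslant x_n$. Since $\varphi\geqslant0$, we get $w\geqslant0=u$.

\paragraph{$\boxed{2.}$}
By Lemmas~\ref{lem-phi} and~\ref{lem-psi}(a), $a^{ij}(x)D_iD_jw\leqslant0$. Hence
$$
\cL(u-w)\leqslant-b^iD_iw\leqslant m|b^n|+N_1(\ep+mt)|\bb|\qquad\text{a.e. in}\ \ \Omega_r .
$$
We apply \eqref{max-principle} to $u-w$ in $\Omega_r$, whose diameter is less than $3r$. In view of \eqref{choice-R0},
\begin{equation}\label{comparison}
u\leqslant w+\theta r\Big[\frac{\ep+mt}{4}+\frac{3N_0}{\theta}\,m\beta(r)\Big]\qquad\text{in}\ \ \Omega_r .
\end{equation}

\paragraph{$\boxed{3.}$}
In $\Omega_{\theta r}$, Lemmas~\ref{lem-phi} and~\ref{lem-psi}(d) give
$$
w\leqslant\big[m(1-21At)+A\ep\big]x_n+\theta r\,\big[\theta\ep+4mt\big].
$$
Combining this with \eqref{comparison} and $\theta<1/4$, we obtain $u\leqslant\widetilde mx_n+\widetilde\ep\,\theta r$ in $\Omega_{\theta r}$, where
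$$
\widetilde m=m(1-21At)+A\ep,\qquad
\widetilde\ep=\frac\ep2+5mt+\frac{3N_0}{\theta}\,m\beta(r).
$$
Since $At\leqslant1/26$, both numbers are nonnegative, and
\begin{align*}
M(\theta r)\leqslant\widetilde m+4A\widetilde\ep
&=\big(1-At+C_1\beta(r)\big)\,m+\tfrac34\cdot4A\ep\\
&\leqslant\big(1-At+C_1\beta(r)\big)(m+4A\ep).
\end{align*}
Taking the infimum over $m$ and $\ep$ proves \eqref{decay}.
\end{proof}

\begin{thm}[\textbf{Main Theorem}]\label{thm-main}
Suppose that $\beta$ satisfies the Dini condition at zero and $\delta$ does not. Then every function $u$ satisfying \eqref{assumptions-u} obeys
$$
\sup_{\Omega_r}|u|=o(r)\qquad\text{as}\ \ r\to0 .
$$
In particular, $\dfrac{\partial u}{\partial\mathbf n}(0)=0$.
\end{thm}

\begin{proof}
Put $r_k=\theta^kR_0$. By \eqref{decay} and the inequality $1+s\leqslant\exp s$,
\begin{equation}\label{product}
M(r_k)\leqslant M(R_0)\,\exp\Big(C_1\sum_{j=0}^{k-1}\beta(r_j)-\frac1{26}\sum_{j=1}^{k}\delta_*(r_j)\Big).
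\end{equation}
For a nondecreasing $\zeta\geqslant0$, the series $\sum_j\zeta(r_j)$ converges exactly when $\int_0\zeta(r)\frac{dr}r$ does. So $\sum_j\beta(r_j)<\infty$, while $\sum_j\delta(r_j)$, and with it $\sum_j\delta_*(r_j)$, diverges. Therefore $M(r_k)\to0$.

For $r_{k+1}<r\leqslant r_k$, \eqref{M-equiv} gives
$$
r^{-1}\sup_{\Omega_r}u_+\leqslant\theta^{-1}M(r_k).
$$
The same argument applies to $-u$, which proves the first assertion. Since $u(0)=0$, the derivative of $u$ at the origin vanishes in every direction pointing into $\Omega$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-main} contains the Main Theorem of \cite{AN16}. There it is assumed that
\begin{equation}\label{AN-hyp}
\|b^n\|_{\cX,\,\Omega\cap((z',0)+\cP_\rho)}\leqslant\mathfrak B\,\sigma(\rho/\cR_0)
\qquad\text{for}\ \ |z'|<\cR_0/2,\ \ \rho\leqslant\cR_0/2,
\end{equation}
where $\sigma$ satisfies the Dini condition and $\int_0^r\sigma(s)\frac{ds}{s}=o(\delta(r))$. The case $z'=0$ of \eqref{AN-hyp} already shows that $\beta$ satisfies the Dini condition. The other values of $z'$, and the relation between $\sigma$ and $\delta$, are not needed.
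\end{remark}

\begin{remark}
The proof in \cite{AN16} also yields $\sup_{\Omega_r}|u|/x_n\to0$. Under \eqref{AN-hyp} this can be recovered as follows. With $t=0$, the proof of Theorem~\ref{thm-decay} does not use Lemma~\ref{lem-wedge}. It then applies in every cylinder $(z',0)+\cP_\rho\subset\cP_{R_0}$ that meets $\Omega$, and gives \eqref{decay} with the factor $1+C_1\mathfrak B\sigma(\rho/\cR_0)$. Given $x\in\Omega_r$ with $r\leqslant R_0/2$, take $z'=x'$ and iterate over $\rho=r,\theta r,\dots$ down to the last cylinder containing $x$. The product of the factors is bounded independently of $x$ and $r$, so by \eqref{M-equiv}
$$
\frac{|u(x)|}{x_n}\leqslant\frac Cr\,\sup_{\Omega_{2r}}|u| .
$$
The right-hand side tends to zero by Theorem~\ref{thm-main}.
\end{remark}

\begin{thebibliography}{Wid67}

\bibitem[AN16]{AN16}
D.~E. Apushkinskaya and A.~I. Nazarov, \emph{A counterexample to the Hopf--Oleinik lemma (elliptic case)}, Anal. PDE \textbf{9} (2016), no.~2, 439--458; arXiv:1503.02179.

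\bibitem[AN22]{AN22}
D.~E. Apushkinskaya and A.~I. Nazarov, \emph{The normal derivative lemma and surrounding issues}, Russian Math. Surveys \textbf{77} (2022); arXiv:2206.08043.

\bibitem[GT83]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer-Verlag, Berlin, 1983.

\bibitem[Him70]{Him70}
B.~N. Him\v{c}enko, \emph{On the behavior of solutions of elliptic equations near the boundary of a domain of type $A^{(1)}$}, Soviet Math. Dokl. \textbf{11} (1970), 943--944.

\bibitem[Hop52]{H52}
E.~Hopf, \emph{A remark on linear elliptic differential equations of second order}, Proc. Amer. Math. Soc. \textbf{3} (1952), 791--793.

\bibitem[Hua19]{Hu19}
Y.~Huang, \emph{A note on boundary differentiability of solutions of nondivergence elliptic equations with unbounded drift}, arXiv:1904.03610.

\bibitem[Lie85]{Lie85}
G.~M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. \textbf{117} (1985), no.~2, 329--352.

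\bibitem[LW06]{LW06}
D.~Li and L.~Wang, \emph{Boundary differentiability of solutions of elliptic equations on convex domains}, Manuscripta Math. \textbf{121} (2006), no.~2, 137--156.

\bibitem[LZ18]{LZ}
Y.~Lian and K.~Zhang, \emph{Boundary Lipschitz regularity and the Hopf lemma for fully nonlinear elliptic equations}, arXiv:1812.11357.

\bibitem[Naz12]{Naz12}
A.~I. Nazarov, \emph{A centennial of the Zaremba--Hopf--Oleinik lemma}, SIAM J. Math. Anal. \textbf{44} (2012), no.~1, 437--453.

\bibitem[Ole52]{O52}
O.~A. Oleinik, \emph{On properties of solutions of certain boundary problems for equations of elliptic type}, Mat. Sb. (N.S.) \textbf{30 (72)} (1952), 695--702.

\bibitem[Saf08]{S08}
M.~V. Safonov, \emph{Boundary estimates for positive solutions to second order elliptic equations}, arXiv:0810.0522.

\bibitem[Saf10]{S10}
M.~V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser.~2, vol.~229, Amer. Math. Soc., Providence, RI, 2010, pp.~211--232.

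\bibitem[Saf18]{S18}
M.~V. Safonov, \emph{On the boundary estimates for second-order elliptic equations}, Complex Var. Elliptic Equ. \textbf{63} (2018), no.~7--8, 1123--1141.

\bibitem[Wid67]{W67}
K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem[Zar10]{Z10}
S.~Zaremba, \emph{Sur un probl\`eme mixte relatif \`a l'\'equation de Laplace}, Bull. Acad. Sci. Cracovie, Cl. Sci. Math. Nat. Ser.~A (1910), 313--344.

\end{thebibliography}

\end{document}
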